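\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\def\bra#1{\langle #1 |}
\def\ket#1{| #1\rangle}
\def\Tr{{\rm Tr}}
\def\E{\mathbb{E}}
\begin{document}

\title{Quantum State Readout at Finite Precision: Signals, Probes and Searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In theories with localized collapse, hypothetical devices that read out the
local quantum state would allow signalling and remote probing without a
carrier. We determine how much information they could convey when their
outputs are noisy. With $\nu$ entangled pairs and $n$ expectation value
readouts, each with Gaussian noise $\sigma$, no protocol conveys more than
$\sqrt{n\nu/(2\ln 2)}/\sigma$ bits. This bound, including its constant, is
asymptotically attainable. Even one pair can carry of order $\sqrt n$ bits, or
map of order $\sqrt n$ features of a distant environment. We also find, up to
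constant factors, the optimal tradeoff between oracle queries and readout
precision in unstructured search. Single qubit devices attain it. In
particular, search among $N$ items with fully adaptive non-collapsing
measurements has complexity $\Theta(N^{1/3})$; the previous lower bound was
$\Omega(N^{1/4})$.
\end{abstract}
\maketitle

\section{Introduction}

Every instrument has a noise floor. If nature offers some way of learning about
a quantum state without disturbing it, what we could do with it will depend on
how far that noise can be overcome.

One consistent way to describe such a possibility is due to Kent
\cite{kent05,kent20}. Suppose that collapses are objective and localized. The
{\it local state} $\rho$ of a system at a space-time point is its reduced
density matrix, conditioned on the collapses in the past light cone of that
point. A {\it readout device} gives classical information about $\rho$ and
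leaves the quantum state unchanged. These devices do not allow superluminal
signals. They arise, approximately, in causal versions of semi-classical
gravity, and their thermodynamics and relativistic formulation have recently
been developed \cite{fk25,fk26}.

Kent showed \cite{kent20} that they would allow light speed signalling through
opaque media. A sender collapses one half of an entangled pair, and a receiver
watches the local state of the other half jump. The same jump tells an observer
that a distant probe has collapsed. This protocol treats the precision as
effectively infinite and sends one bit per pair. Encoding the message in the
time of the collapse would raise this to at most $\log_2(n+1)$ bits for $n$
scheduled readouts. Signalling capacities have been studied in other
modifications of quantum theory \cite{bbj}, but we know of no capacity theorem
for readout devices.

We consider two noisy devices, either of which may act on any number of qubits.
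A {\it Gaussian} device, set to an observable $A$ with $\|A\|\le1$, returns
\begin{equation}
y=\Tr(A\rho)+\sigma\zeta\,,
\end{equation}
where $\zeta$ is a fresh standard normal variable. A $k$-outcome
{\it stochastic} device \cite{kent20}, set to a projective decomposition
$\{P_y\}_{y=1}^k$, returns $y$ with probability $\Tr(P_y\rho)$. In formulae that
cover both we put $\sigma=1$ for the stochastic device. Information is measured
in nats unless bits are specified.

Let the receiver's local state initially have von Neumann entropy $S_0$, so that
$S_0=\nu\ln2$ for $\nu$ maximally entangled qubit pairs. Our main result is that
the information conveyed by any protocol with $n$ readouts obeys
\begin{equation}\label{main}
I\le\frac1\sigma\sqrt{\frac{nS_0}{2}}\quad\hbox{(Gaussian)}\,,\qquad
I\le\sqrt{2knS_0}\quad\hbox{(stochastic)}\,,
\end{equation}
and that these bounds can essentially be reached. If $n/\nu\to\infty$ and
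$(\ln n)/\nu\to0$, with $\sigma$ and $k$ fixed, then $\nu$ pairs suffice to send
messages of length
\begin{equation}\label{attain}
(1-o(1))\,\frac1\sigma\sqrt{\frac{nS_0}{2}}\quad\hbox{(Gaussian)}\,,\qquad
(1-o(1))\sqrt{\frac{(k-1)nS_0}{2}}\quad\hbox{(stochastic)}\,,
\end{equation}
with average error probability tending to zero. By Fano's inequality, this
determines the asymptotic capacity of the Gaussian device exactly. The order of
magnitude $\sqrt{n\nu}$ is attainable for every $\nu\ge1$, once $n/\nu$ exceeds a
constant.

Readout devices would also speed up computation. Using an algorithm of Abrams
and Lloyd \cite{al}, Kent noted that a single qubit device of precision
$\epsilon$ searches sets of size about $1/\epsilon$. He asked whether finite
precision devices can do better, and what multi-qubit devices add \cite{kent20}.
Multi-qubit stochastic readouts are the non-collapsing measurements of Aaronson,
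Bouland, Fitzsimons and Lee \cite{abfl}, who searched $N$ items with
$\tilde O(N^{1/3})$ queries and readouts. Miloschewsky and Podder showed that the
exponent is optimal when the readouts cannot influence later operations
\cite{mp24}. For adaptive algorithms they obtained the lower bound
$\Omega(N^{1/4})$ \cite{mp25}. We close this gap, and answer both of Kent's
questions for unstructured search.

Square root laws of a similar form govern the variation of martingales of
probability distributions \cite{neyman} and the regret in online learning of
quantum states \cite{online}. The information in noisy observations of a scalar
martingale is studied in \cite{bass}. We indicate other borrowed ideas where
they are used. Standard facts of classical and quantum information theory can be
found in \cite{pw,wilde}.

\section{Probes and signals}

We call the receiver $L$ and the sender $R$. They have agreed a schedule that
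allows for the light travel time between them, so that $L$ can make readouts
between the arrivals of the effects of successive collapses at $R$.

\subsection{Many signals from one pair}

A pair need not be used up by one signal. Suppose its state is
$(\sqrt\rho\otimes I)(\ket{00}+\ket{11})$, where $L$'s local state $\rho$ has
Bloch vector ${\bf a}$ with $|{\bf a}|<1$. Let $\rho_\pm$ be states with Bloch
vectors ${\bf a}\pm{\bf b}$. Since $\rho_++\rho_-=2\rho$, the operators
\begin{equation}
F_\pm=\frac1{\sqrt2}\left(\rho^{-1/2}\rho_\pm^{1/2}\right)^T
\end{equation}
define a measurement at $R$. Its outcomes are equally likely and leave a state
of the same form, with $\rho$ replaced by $\rho_\pm$. This is an instance of
steering \cite{hjw}.

Start from ${\bf a}=0$, fix an integer $m$, and put $\delta=m^{-1/2}$. To send a
0, $R$ does nothing. To send a 1, she makes this measurement with ${\bf b}$ of
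length $\delta$, lying in the $xz$ plane and perpendicular to the current
${\bf a}$. Whatever the outcome, $|{\bf a}|^2$ grows by exactly $1/m$. The pair
therefore lasts for $m$ symbols.

Suppose $L$ averages $r$ readouts of a Pauli observable before a symbol and $r$
afterwards, and takes the difference. For either device the error of a readout
is sub-Gaussian with parameter $\sigma$. So, conditioned on all earlier events,
the error $e$ in the estimated change satisfies
\begin{equation}\label{tail}
\Pr(|e|\ge u)\le2\exp(-ru^2/4\sigma^2)\,.
\end{equation}
He does this for both $X$ and $Z$, and decodes a 1 if the estimated displacement
is longer than $\delta/2$. A mistake requires an error of at least
$\delta/\sqrt8$ in one coordinate. With $r=\lceil134\sigma^2m\rceil$, its
probability is at most $4e^{-134/32}<1/16$.

Using $\nu$ pairs in turn gives $B=\nu m$ symbols. By the Azuma--Hoeffding
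inequality, more than $B/8$ are wrong with probability at most $e^{-B/128}$. By
the Gilbert--Varshamov bound, there is a code with distance greater than $B/4$
and at least $2^{0.18B}$ words. Hence
\begin{equation}\label{simple}
n=4\nu m\lceil134\sigma^2m\rceil\ \hbox{ readouts convey }\ 0.18\,\nu m\
\hbox{ bits, with error probability at most }e^{-\nu m/128}\,.
\end{equation}
For fixed $\sigma$ this is $\Omega(\sqrt{n\nu})$ bits. In particular, one pair
carries $\Omega(\sqrt n)$ bits with vanishing error.

\subsection{A bound on all protocols}

To prove (\ref{main}) we need to describe a general protocol. Let $M$ be the
message, on which the initial state does not depend. Let $Y$ be $L$'s record of
his own readouts and measurement outcomes so far. Let the {\it history} $H$
consist of $M$ and all outcomes in his past light cone, including $Y$. The local
state $\rho$ of his whole laboratory, which we take to be finite dimensional, is
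a function of $H$. No physical system travels from $R$ to $L$. A protocol is a
finite sequence of steps of three kinds.

In a {\it remote step}, operations outside the laboratory enter the past light
cone. This extends $H$, leaves $Y$ unchanged, and replaces $\rho$ by a state
$\rho'$ with $\E[\rho'|H]=\rho$, as the Born rule requires. We place no other
restriction on these steps. They may even depend on $Y$, so we are allowing free
classical feedback from $L$ to $R$.

In a {\it local step}, $L$ applies a measurement with Kraus operators $F_j$,
chosen according to $Y$, and adds $j$ to his record. Unitaries and the addition
of pure ancillas are special cases. He gains nothing by forgetting outcomes or
discarding systems, so we suppose that he keeps them.

In a {\it readout}, $L$ uses the device with a setting chosen according to $Y$,
and adds the result $y$ to his record. There are at most $n$ readouts. By
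inserting trivial steps, we may take the order of the three kinds of step to be
fixed.

Write $\omega_Y=\E[\rho|Y]$. For a given readout and a given value of the
preceding record $Y$, define
\begin{equation}
\iota=I(H:y)\,,\qquad
\chi=S(\omega_Y)-\E_y\,S(\omega_{Yy})=\E_y\,S(\omega_{Yy}\|\omega_Y)\,,
\end{equation}
with all distributions conditioned on $Y$. Thus $\iota$ is the information the
readout delivers, and $\chi$ is the entropy it removes from $L$'s best estimate
of his state.

First, the final record satisfies
\begin{equation}\label{sumiota}
I(M:Y)\le\sum_{\rm readouts}\E\,\iota\,.
\end{equation}
To see this, consider the classical-quantum state in which the laboratory $L$
has state $\rho(H)$, and follow the quantum mutual information $I(M:YL)$. It
starts at zero. A remote step does not change the joint state of $MYL$. A local
step is a channel on $YL$, and so cannot increase it. A readout increases it by
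\begin{equation}
I(M:y|YL)\le I(HL:y|Y)=I(H:y|Y)\,,
\end{equation}
where the equality holds because $y$ is independent of $L$ given $H$. This proves
(\ref{sumiota}).

Second,
\begin{equation}\label{sumchi}
\sum_{\rm readouts}\E\,\chi\le S_0\,.
\end{equation}
Here we follow $\E\,S(\omega_Y)$, which starts at $S_0$ and is never negative. A
remote step does not change $\omega_Y$. A readout lowers the expected entropy by
$\E\,\chi$. A local step cannot raise it \cite{lindblad}: the operator
$F_j\omega F_j^\dagger$ has the same nonzero spectrum as
$\sqrt\omega F_j^\dagger F_j\sqrt\omega$, the latter operators sum to $\omega$,
and $S$ is concave. This proves (\ref{sumchi}). A similar entropy budget
underlies the classical pinning and correlation rounding lemmas
\cite{montanari,rt}.

It remains to compare $\iota$ with $\chi$. For the Gaussian device, let
$a=\Tr(A\rho)$ have variance $\sigma^2v$ given $Y$. The Gaussian channel bound
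gives $\iota\le\frac12\ln(1+v)$. Since $\Tr(A\omega_{Yy})=\E[a|y]$ and
$\|A\|\le1$, the quantum Pinsker inequality gives
$\chi\ge\frac12{\rm Var}(\E[a|y])$. The covariance of $\E[a|y]$ with $y$ is
$\sigma^2v$, and $y$ has variance $\sigma^2(1+v)$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{gausskey}
\chi\ge\frac{\sigma^2}{2}\,\frac{v^2}{1+v}\ge\frac{\sigma^2}{2}\ln^2(1+v)
\ge2\sigma^2\iota^2\,.
\end{equation}
The middle step is $2\sinh(u/2)\ge u$ with $u=\ln(1+v)$.

For the stochastic device, put $p_y=\Tr(P_y\rho)$, $q_y=\E\,p_y$ and
$u_{yz}=\E[p_yp_z]/q_yq_z$, omitting outcomes with $q_y=0$. Note that
$u_{yy}\ge1$. Jensen's inequality, with weight $p_y/q_y$, gives
\begin{equation}
\iota=\sum_y\E\left[p_y\ln\frac{p_y}{q_y}\right]\le\sum_yq_y\ln u_{yy}\,.
\end{equation}
The function $g(u)=u\ln u-u+1$ is nonnegative, and for $u\ge1$ we have
$g(u)=\int_0^{\ln u}te^t\,dt\ge\frac12\ln^2u$. Now
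$\Tr(P_z\omega_{Yy})=q_zu_{yz}$, and a measurement cannot increase relative
entropy. Hence
\begin{equation}\label{stochkey}
\chi\ge\sum_{y,z}q_yq_z\,g(u_{yz})\ge\frac12\sum_y(q_y\ln u_{yy})^2
\ge\frac{\iota^2}{2k}\,.
\end{equation}

Finally, $\sum\E\,\iota\le(n\sum\E\,\iota^2)^{1/2}$. Combining this with
(\ref{sumiota}), (\ref{sumchi}) and either (\ref{gausskey}) or (\ref{stochkey})
proves (\ref{main}), for all $n$ and $S_0$.

\subsection{Attaining the bound}

The protocol behind (\ref{simple}) loses a large constant factor. To approach
equality in (\ref{gausskey}), $L$'s uncertainty $v$ should be small and steady.
Also, almost everything he learns should concern the message, although $R$
cannot choose her collapse outcomes. We arrange this by letting each binary
collapse move many expectation values at once.

We treat both devices together, taking $k=2$ in the Gaussian case. Let
$e_1,\ldots,e_k\in\mathbb{R}^{k-1}$ be the vertices of a regular simplex, scaled
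so that a uniformly random vertex has mean zero and identity covariance. For
$k=2$ these are $\pm1$. Fix $v>0$, $0<\eta<1$ and positive integers $K,\ell$, and
put
\begin{equation}
d=\ell(k-1)\,,\qquad W=v+\frac{(K-1)v^2}{1+v}\,,\qquad S'=\frac{S_0}{1+2\eta}\,.
\end{equation}
We take $\ell$ large enough that $d\ln(1+v)>2$. The protocol has $B$ rounds of
$K$ stages, with $\ell r$ readouts in each stage, where
\begin{equation}\label{params}
B=\left\lfloor\frac1\sigma\sqrt{\frac{2nS'}{K\ell dW}}\right\rfloor\,,\qquad
r=\left\lfloor\frac{n}{BK\ell}\right\rfloor\,,\qquad\tau=\frac\sigma{\sqrt r}\,.
\end{equation}
In the limit specified for (\ref{attain}), $B\to\infty$, $\tau\to0$ and
\begin{equation}\label{budget}
\tfrac12B\tau^2dW=(1+o(1))S'\,.
\end{equation}

Write the shared state as $2^{-\nu/2}\sum_x\ket x_L\ket x_R$. For each round the
parties agree a fresh random function
$f(x)=(f_1(x),\ldots,f_\ell(x))\in\mathbb{R}^d$, in which all the $f_i(x)$ are
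independent uniform vertices. They also agree a random codebook. For each
message and each round, this specifies inputs
$\xi_1,\ldots,\xi_K\in\mathbb{R}^d$. All their coordinates are independent, with
fixed symmetric distributions of finite support, to be chosen below. The
variance is $v$ for the coordinates of $\xi_1$, and $v^2/(1+v)$ for the others.

Each round starts with $a_0=0$. At stage $t$, $R$ makes the measurement
\begin{equation}\label{kraus}
F_\pm=\sum_x\left[\frac{1+(a_{t-1}\pm\tau\xi_t)\cdot f(x)}
{2\,(1+a_{t-1}\cdot f(x))}\right]^{1/2}\ket x\bra x\,,
\end{equation}
obtains a sign $s_t$, and sets $a_t=a_{t-1}+s_t\tau\xi_t$. For small $\tau$ the
brackets are positive, and $F_+^2+F_-^2=I$. Then $L$ reads out each of the $\ell$
diagonal observables $f_i(x)$, $r$ times. He can do so by computing $f_i(x)$
unitarily into a $k$-level ancilla, reading the ancilla, and uncomputing. In the
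Gaussian case a single qubit device is thus enough.

At any stage, let $\Lambda(x)$ be the product, over the rounds so far, of the
factors $1+a\cdot f(x)$, each with the latest value of $a$ for its round. Let an
overbar denote the uniform average over $x$. The factors in (\ref{kraus})
telescope. So the signs so far have probability $\overline\Lambda$ times their
probability under the uniform distribution, and the local state is diagonal with
entries $2^{-\nu}\Lambda(x)/\overline\Lambda$. It gives the value $e_y$ of the
current $f_i$ the weight
\begin{equation}
p_y=\overline{G_y}\,/\,\overline\Lambda\,,\qquad
G_y(x)=\Lambda(x)\,{\bf 1}[f_i(x)=e_y]\,.
\end{equation}

We compare this with an {\it ideal} process. There the signs are uniform and
independent of everything else, and readouts are generated as though the weights
were $\pi_y=(1+a_{t,i}\cdot e_y)/k$, where $a_{t,i}$ is the $i$th block of $a_t$.
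The comparison is a soft covering argument in the spirit of Wyner \cite{wyner}.
All expectations in it refer to the ideal process.

Given the inputs and signs, the $\Lambda(x)$ are independent and identically
distributed with mean 1, and the $G_y(x)$ likewise with mean $\pi_y$. Taylor
expansion gives
\begin{equation}
\E\,(1+a_t\cdot f(x))^{1+\eta}\le1+\tfrac12\eta(1+\eta)\tau^2dW+O(\tau^3)\,.
\end{equation}
The rounds are independent, so by (\ref{budget})
$\E\,\Lambda(x)^{1+\eta}\le\exp[\eta(1+\eta)S'(1+o(1))]$. The von Bahr--Esseen
inequality \cite{vbe} states that
$\E|\sum_jU_j|^{1+\eta}\le2\sum_j\E|U_j|^{1+\eta}$ for independent variables of
mean zero. We apply it given the inputs and signs, use
$0\le G_y\le\Lambda$, and then average:
\begin{equation}
\E\,|\overline{G_y}-\pi_y|^{1+\eta}\le8e^{-\eta S_0}\,\E\,\Lambda(x)^{1+\eta}
\le\exp\left[-\frac{\eta^2S_0}{1+2\eta}+o(S_0)\right]\,.
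\end{equation}
The same bound holds for $\overline\Lambda-1$. Thus, uniformly over the stages,
both differences have mean absolute value at most $e^{-cS_0}$ for some fixed
$c>0$. Since
$|p_y-\pi_y|\le p_y|1-\overline\Lambda|+|\overline{G_y}-\pi_y|$, we get
$\E\sum_y|p_y-\pi_y|\le(k+1)e^{-cS_0}$.

The real and ideal laws of the functions, codebook, message and signs are within
$e^{-cS_0}$ in total variation, since their ratio is the final
$\overline\Lambda$. Given these variables, the readouts are independent in both
processes, and the two laws of each readout differ by $O(\sum_y|p_y-\pi_y|)$. The
two processes therefore differ in total variation by $O(ne^{-cS_0})$. This tends
to zero because $\ln n=o(S_0)$. It is enough to decode in the ideal process.

There the rounds are independent uses of one classical channel. At each stage let
$L$ average his readouts of each $f_i$, recording a stochastic outcome $y$ as
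$e_y$, and divide by $\tau$. For the Gaussian device he obtains
\begin{equation}\label{channel}
\hat y_t=\sum_{u\le t}s_u\xi_u+\zeta_t\,,\qquad t=1,\ldots,K\,,
\end{equation}
with independent standard normal vectors $\zeta_t\in\mathbb{R}^d$. For the
stochastic device, the law of his output given $\xi$ converges to that of
(\ref{channel}) as $r\to\infty$, by the central limit theorem.

By symmetry, the vectors $s_t\xi_t$ have the same joint law as the $\xi_t$. So
(\ref{channel}) describes $d$ independent random walks, observed in unit noise.
Suppose for a moment that their increments are Gaussian. If a walk has
conditional variance $v$ before an observation, it has $v/(1+v)$ afterwards, and
the next increment restores this to $v$. Each observation then gives information
$\frac12\ln(1+v)$. The signs account for at most $K\ln2$ in total, so
\begin{equation}
I(\xi:\hat y)\ge I(\xi s:\hat y)-K\ln2=\tfrac12Kd\ln(1+v)-K\ln2\,.
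\end{equation}
Mutual information is lower semicontinuous under weak convergence, and is the
supremum of its values over finite rectangular partitions \cite{pw}. With
arbitrarily small loss, we may therefore replace the Gaussian increments by
centred binomial ones of the same variance, and quantize $\hat y$. We fix such
choices. For all large $r$ we then have a channel with fixed finite alphabets,
whose mutual information exceeds
\begin{equation}
J=K\left[\tfrac12d\ln(1+v)-1\right]
\end{equation}
by a fixed margin.

By Shannon's random coding theorem, a codebook with $\lceil e^{BJ}\rceil$ messages
has average error tending to zero. The convergence is uniform in $r$, since the
variance of the information density is bounded in terms of the alphabet sizes.
The real error therefore also tends to zero, and some fixed choice of functions
and codebook does at least as well as the average. From (\ref{params}), the
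message length is
\begin{equation}
BJ=(1+o(1))\,\frac1\sigma\sqrt{\frac{(k-1)nS_0}{2}}\times
\frac{\ln(1+v)-2/d}{\sqrt{(1+2\eta)W/K}}\,.
\end{equation}
For large $K$ and $\ell$ and small $\eta$, the last factor approaches
$\sqrt{1+v}\,\ln(1+v)/v$, which tends to 1 as $v\to0$. This proves
(\ref{attain}).

\subsection{Probes of distant systems}

Nothing in the proof of (\ref{main}) requires $M$ to be chosen by a sender. It
may describe an unknown environment into which the $R$ system has been sent. The
bound then limits what any probing strategy can learn. If $L$ launches further
probes as he goes, each of dimension $D$ raises $S(\omega_Y)$ by at most $\ln D$,
by the Araki--Lieb inequality, and cannot raise $I(M:YL)$. We simply add these
terms to $S_0$.

A passive environment can saturate the bound up to a constant. Let one half of a
maximally entangled pair pass $B$ sites at known times. Each site is either
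inactive, or causes a weak collapse with Kraus operators
$[(I\pm\delta Z)/2]^{1/2}$. Fix $0<\beta<1/2$, and suppose that the probe's
coupling is tuned so that $\delta^2=\beta/8B$. At an active site,
$a=\Tr(Z\rho)$ changes by
\begin{equation}
\pm\frac{\delta(1-a^2)}{1\pm\delta a}\qquad\hbox{with probability}\qquad
\frac{1\pm\delta a}{2}\,.
\end{equation}
These changes have mean zero and mean square at most $\delta^2$. By Kolmogorov's
maximal inequality, $|a|$ stays at most $1/2$, except with probability at most
$4B\delta^2=\beta/2$. While it does, each active site moves $a$ by at least
$\delta/2$.

Let $L$ make $r=\lceil64\sigma^2\delta^{-2}\ln(4/\beta)\rceil$ readouts of $Z$
before and after each site, and call the site active if the estimated change
exceeds $\delta/4$ in magnitude. By (\ref{tail}), each site is misclassified with
probability at most $\beta$. This uses $O(B^2)$ readouts.

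Conversely, suppose the sites are independently active with probability $1/2$.
Classifying them this well requires $I\ge B(\ln2-h(\beta))$, where $h$ is the
binary entropy. For fixed $\sigma$ or $k$, (\ref{main}) then forces
$n=\Omega(B^2)$. So a single probe qubit, from which nothing returns, can map
$\Theta(\sqrt n)$ sites and no more. The sites could equally be laboratory
systems whose ability to cause collapse is being tested.

\section{Searches with readout devices}

Consider deciding, with error probability at most $1/3$, whether an oracle marks
any of $N$ items. An algorithm is a bounded sequence of local steps, readouts and
queries. The kind of each step and its settings may depend on all earlier
outcomes. We allow at most $Q$ queries and $n$ readouts on every run, and show
that
\begin{equation}\label{searchnoisy}
Q\ge\frac{\sqrt N}{12\,(1+\sqrt{2\kappa n})}\,.
\end{equation}
Here $\kappa=1/2\sigma^2$ for the Gaussian device, and $\kappa=1$ for the
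stochastic device with any number of outcomes.

We also treat a state readout device of {\it tolerance} $\epsilon\le1$. This
prints a density matrix within trace distance $\epsilon$ of the local state of any
chosen subsystem. Nothing else is promised, so the algorithm must work for all
permitted answers. (A device known to round at exact thresholds would have
infinite precision at those thresholds.) Here we show that
\begin{equation}\label{searchtol}
Q>\epsilon\sqrt N/16\,,
\end{equation}
however many qubits the device reads and however often it is used.

\subsection{Lower bounds}

We adapt the hybrid argument of Bennett, Bernstein, Brassard and Vazirani
\cite{bbbv}. The difficulty is that collapses cannot be deferred, since readouts
depend on them. We therefore follow the conditional states along a random run.

With no marked item, a query is the identity. With only item $w$ marked, it is
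$O_w=I-2\Pi_w$, where the $\Pi_w$ are mutually orthogonal projectors. Let
$\mathbb{P}_0$ and $\mathbb{P}_w$ be the corresponding laws of the history.
Success requires total variation distance
${\rm TV}(\mathbb{P}_0,\mathbb{P}_w)\ge1/3$ for every $w$. All expectations in
this subsection are under $\mathbb{P}_0$.

Given the history so far, let $\psi$ be the normalized pure state of the computer
when nothing is marked. Let $\phi_w$ be the vector obtained from the same Kraus
operators, {\it with the same normalizing factors}, but with $O_w$ at each query.
Put $D_w=\|\psi-\phi_w\|^2$. For any stopping times $t_w$, we claim that
\begin{equation}\label{hybrid}
\frac1N\sum_w\E\,D_w(t_w)\le\Delta\,,\qquad\hbox{where }\ \Delta=\frac{4Q^2}{N}\,.
\end{equation}

Freeze each $D_w$ at its stopping time, and let $\overline D$ be the average of
these frozen processes. A readout leaves $D_w$ unchanged. After a local step its
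conditional expectation is at most $\sum_j\|F_j(\psi-\phi_w)\|^2=D_w$. At a query,
\begin{equation}
\|\psi-O_w\phi_w\|=\|O_w\psi-\phi_w\|\le\sqrt{D_w}+2\|\Pi_w\psi\|\,,
\end{equation}
so by Minkowski's inequality $\overline D^{1/2}$ rises by at most $2/\sqrt N$. If
$q$ is the number of queries still allowed, the quantity
$(\overline D^{1/2}+2q/\sqrt N)^2$ thus cannot increase at a query. It is concave
and increasing in $\overline D$, so its expectation cannot increase at the other
steps. It starts at $\Delta$, which proves (\ref{hybrid}).

For the noisy devices, the likelihood ratio of a complete history is
\begin{equation}
\frac{d\mathbb{P}_w}{d\mathbb{P}_0}=\|\phi_w\|^2\,\Gamma^2\,,\qquad
\Gamma=\prod_{\rm readouts}\lambda\,.
\end{equation}
Here $\lambda^2$ is the likelihood ratio of a readout's result for the states
$\hat\phi_w=\phi_w/\|\phi_w\|$ and $\psi$. (If $\phi_w=0$, set $\lambda=1$.) Given
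the preceding history, $\E\,\lambda^2\le1$ and
\begin{equation}\label{lambda}
1-\E\,\lambda\le\kappa D_w\,.
\end{equation}
To check this, note that
$1-|\langle\psi|\hat\phi_w\rangle|^2=\min_c\|\psi-c\phi_w\|^2\le D_w$. For the
stochastic device, $\E\,\lambda$ is the classical fidelity of the two outcome
distributions, which is at least $|\langle\psi|\hat\phi_w\rangle|\ge1-D_w$. For
the Gaussian device, $\E\,\lambda=\exp[-(a-a')^2/8\sigma^2]$, where the two
expectation values obey $|a-a'|\le2\sqrt{D_w}$.

Define a truncated product $\gamma$, which starts at 1 and is updated at each
readout to $\gamma'=\min(1,\gamma\lambda)$. Then $\gamma\le\min(1,\Gamma)$. Given
the preceding history, (\ref{lambda}) implies
\begin{equation}
\E\,(1-\gamma')^2\le\E\,(1-\gamma\lambda)^2\le(1-\gamma)^2+2\kappa D_w\,.
\end{equation}
We sum over readouts, applying (\ref{hybrid}) at the time of each, or at the end
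of the run if that readout never occurs. The final values then obey
$N^{-1}\sum_w\E\,(1-\gamma)^2\le2\kappa n\Delta$. Also
\begin{equation}
{\rm TV}(\mathbb{P}_0,\mathbb{P}_w)=\E\,(1-\|\phi_w\|^2\Gamma^2)_+
\le2\,\E\,(1-\|\phi_w\|)_++2\,\E\,(1-\gamma)\,,
\end{equation}
and $(1-\|\phi_w\|)_+\le\sqrt{D_w}$. Averaging over $w$ gives
$1/3\le2\sqrt\Delta\,(1+\sqrt{2\kappa n})$, which is (\ref{searchnoisy}).

For the device of tolerance $\epsilon$, let the answers be exact when nothing is
marked. When $w$ is marked, let the device give the answer for $\psi$ whenever
that is permitted, and the exact answer otherwise. The answer for $\psi$ is
permitted if $D_w\le\epsilon^2$. On histories where this always holds, the
likelihood ratio is just $\|\phi_w\|^2$. Apply (\ref{hybrid}) with $t_w$ the first
time that $D_w>\epsilon^2$, or the end of the run. By Markov's inequality, the
remaining histories have probability at most $\Delta/\epsilon^2$, averaged over
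$w$. Hence $1/3\le\Delta/\epsilon^2+2\sqrt\Delta$. If $Q\le\epsilon\sqrt N/16$,
the right hand side is at most $17/64<1/3$. This proves (\ref{searchtol}).

\subsection{A single qubit is enough}

To match these bounds we stop Grover's algorithm early, as in \cite{abfl}, and
then move the small marked amplitude onto one qubit, in a variant of \cite{al}.
Pad $N$ to a power of two. Suppose $s\ge1$ items are marked, and let
$\sin\theta=\sqrt{s/N}$. Fix $j\ge1$ and put $\varphi=(2j+1)\theta$. If
$\varphi>\pi/4$ then $\sqrt{N/s}=O(j)$, and ordinary quantum search finds a marked
item with $O(j)$ queries \cite{bbht}. We run that search first, and so may assume
$\varphi\le\pi/4$.

After $j$ Grover iterations and one more query, which sets a flag qubit, the
state is
\begin{equation}
\cos\varphi\,\ket{{\rm unmarked}}\ket0+\sin\varphi\,\ket{{\rm marked}}\ket1\,,
\end{equation}
where the first register holds uniform superpositions. Multiply its basis states
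by independent random signs, apply Hadamard gates to it, and measure it. For each
outcome, the unnormalized flag state is
$N^{-1/2}(G_0\cos\varphi\ket0+G_1\sin\varphi\ket1)$. Here $G_0$ and $G_1$ are
independent normalized sums of random signs. They satisfy $\E\,G_i^2=1$ and
$\E\,G_i^4\le3$, so H\"older's inequality gives $\E|G_i|\ge1/\sqrt3$.

Let $a$ be the expectation value of $X$ in the collapsed flag state. Averaging
over the signs and the outcomes, with their Born weights,
\begin{equation}
\E|a|=2\cos\varphi\sin\varphi\;\E|G_0|\,\E|G_1|\ge\frac{\sqrt2}3\sin\varphi\,,
\qquad
\E\,a^2=\E\,\frac{4G_0^2G_1^2\cos^2\varphi\sin^2\varphi}
{G_0^2\cos^2\varphi+G_1^2\sin^2\varphi}\le4\sin^2\varphi\,.
\end{equation}
We have $\sin\varphi\ge j/\sqrt N$. The Paley--Zygmund inequality then gives
$|a|\ge j/(5\sqrt N)$ with probability at least $1/72$. If nothing is marked,
$a=0$ always.

A constant number of repetitions thus decides the problem, provided that the
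device resolves $j/(5\sqrt N)$. With tolerance $\epsilon$, any
$j>20\epsilon\sqrt N$ will do. With $n$ noisy readouts shared among the
repetitions, $j=O(1+\sqrt{N/n})$ will do. (For bounded $n$, ordinary search is
already optimal.) For fixed $\sigma$, the optimal numbers of queries are
therefore
\begin{equation}
\Theta(1+\epsilon\sqrt N)\qquad\hbox{and}\qquad
\Theta\left(1+\sqrt{N/(n+1)}\right)\,,
\end{equation}
for single qubit and multi-qubit devices alike. A constant number of queries
searches a set of size $\epsilon^{-2}$, the square of the size obtained in
\cite{kent20}. The least possible value of $Q+n$ is $\Theta(N^{1/3})$, even with
full adaptivity.

\section{The example of semi-classical gravity}

Suppose that gravity is sourced by the local state \cite{kent20,fk26}. Encode a
qubit in two positions of a mass $\mu$, at distances $r_0$ and $r_1$ in the same
direction from an accelerometer. The acceleration is a constant plus
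$\alpha\,\Tr(Z\rho)$, where
\begin{equation}
\alpha=\frac{G\mu}{2}\left(\frac1{r_0^2}-\frac1{r_1^2}\right)\,.
\end{equation}
As in \cite{kent20}, we assume that self-gravitation and the monitoring have
negligible effect on the qubit. We take the accelerometer noise to be white, so
that an average over time $t$ has Gaussian error of variance ${\cal N}/t$.

Divide a total monitoring time $T$ into $n$ equal intervals, with operations and
collapses taking effect between them. This gives $n$ Gaussian readouts with
$n/\sigma^2=\alpha^2T/{\cal N}$. However fine the division, (\ref{main}) and
(\ref{searchnoisy}) become
\begin{equation}\label{grav}
I\le|\alpha|\sqrt{\frac{S_0T}{2{\cal N}}}\,,\qquad
Q\ge\frac{\sqrt N}{12\,(1+|\alpha|\sqrt{T/{\cal N}})}\,.
\end{equation}
The first bound is asymptotically attained in the regime of (\ref{attain}). For a
given monitoring time, a source that is weaker by a factor of ten can then be
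compensated by a hundred times as many pairs, and not by fewer.

Fedida and Kent \cite{fk26} stress that the computational power of
semi-classical gravity depends on the cost of measuring fields precisely. The
second bound shows that black box search by field measurements with white noise
needs a number of queries, or a monitoring time, exponential in $\log N$,
whatever feedback is used. This does not conflict with the polynomial time
algorithm of Fox, Karamchedu and Mygdalas \cite{fox}. That algorithm uses a
noiseless nonlinear self-interaction, which acts directly on the state and lies
outside our model.

\section{Discussion}

There is at present no evidence that readout devices exist. If they do, and their
noise is of the kind considered here, their power to signal and probe is set by
the geometric mean of two resources: the entropy of the receiver's local state,
and the effort spent reading it. Stochastic devices acting on $q$ qubits gain a
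factor of order $2^{q/2}$ in signalling, in the regime of (\ref{attain}), but at
most a constant factor in unstructured search.

Some questions remain. For stochastic devices, the constants in (\ref{main}) and
(\ref{attain}) differ by a factor $2\sqrt{k/(k-1)}$. For a single pair we have
found the order of the capacity, but not its constant. The protocol that attains
the sharp constant uses random functions and codes, and we have not made it
computationally efficient. Finally, our computational results concern black box
search. Whether multi-qubit devices are more powerful than single qubit ones for
structured problems is left open.

\begin{thebibliography}{99}
\bibitem{kent05} A.~Kent. Nonlinearity without superluminality.
{\it Phys. Rev. A} 72, 012108 (2005).
\bibitem{kent20} A.~Kent. Quantum state readout, collapses, probes and signals.
arXiv:2010.11804.
\bibitem{fk25} S.~Fedida and A.~Kent. The thermodynamics of readout devices and
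semiclassical gravity. arXiv:2509.07096.
\bibitem{fk26} S.~Fedida and A.~Kent. A relativistic gravitisation of quantum
theory? arXiv:2611.24227.
\bibitem{bbj} N.~Bao, A.~Bouland and S.~P.~Jordan. Grover search and the
no-signaling principle. arXiv:1511.00657.
\bibitem{al} D.~S.~Abrams and S.~Lloyd. Nonlinear quantum mechanics implies
polynomial-time solution for NP-complete and \#P problems.
{\it Phys. Rev. Lett.} 81, 3992 (1998).
\bibitem{abfl} S.~Aaronson, A.~Bouland, J.~Fitzsimons and M.~Lee. The space
``just above'' BQP. arXiv:1412.6507.
\bibitem{mp24} D.~Miloschewsky and S.~Podder. New lower-bounds for quantum
computation with non-collapsing measurements. arXiv:2411.04085.
\bibitem{mp25} D.~Miloschewsky and S.~Podder. Modifications of quantum
computation and adaptive queries to PP. arXiv:2507.03692.
\bibitem{neyman} A.~Neyman. The maximal variation of martingales of
probabilities and repeated games with incomplete information. arXiv:1208.3164.
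\bibitem{online} S.~Aaronson, X.~Chen, E.~Hazan, S.~Kale and A.~Nayak. Online
learning of quantum states. In {\it Advances in Neural Information Processing
Systems} 31 (2018).
\bibitem{bass} The Bass martingale as the maximum entropy martingale.
arXiv:2612.46621.
\bibitem{pw} Y.~Polyanskiy and Y.~Wu. {\it Information Theory: From Coding to
Learning}. Cambridge University Press (2025).
\bibitem{wilde} M.~M.~Wilde. {\it Quantum Information Theory}, 2nd edition.
Cambridge University Press (2017).
\bibitem{hjw} L.~P.~Hughston, R.~Jozsa and W.~K.~Wootters. A complete
classification of quantum ensembles having a given density matrix.
{\it Phys. Lett. A} 183, 14 (1993).
\bibitem{lindblad} G.~Lindblad. An entropy inequality for quantum measurements.
{\it Commun. Math. Phys.} 28, 245 (1972).
\bibitem{montanari} A.~Montanari. Estimating random variables from random sparse
observations. {\it Eur. Trans. Telecommun.} 19, 385 (2008).
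\bibitem{rt} P.~Raghavendra and N.~Tan. Approximating CSPs with global
cardinality constraints using SDP hierarchies. In {\it Proc. SODA} (2012).
\bibitem{wyner} A.~D.~Wyner. The common information of two dependent random
variables. {\it IEEE Trans. Inf. Theory} 21, 163 (1975).
\bibitem{vbe} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute
moment of a sum of random variables, $1\le r\le2$.
{\it Ann. Math. Statist.} 36, 299 (1965).
\bibitem{bbbv} C.~H.~Bennett, E.~Bernstein, G.~Brassard and U.~Vazirani.
Strengths and weaknesses of quantum computing.
{\it SIAM J. Comput.} 26, 1510 (1997).
\bibitem{bbht} M.~Boyer, G.~Brassard, P.~H{\o}yer and A.~Tapp. Tight bounds on
quantum searching. {\it Fortschr. Phys.} 46, 493 (1998).
\bibitem{fox} M.~Fox, C.~Karamchedu and S.~Mygdalas. Semiclassical gravity
efficiently solves NP-complete problems. arXiv:2606.14806.
\end{thebibliography}
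\end{document}
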